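\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\eorb}{e_{\operatorname{orb}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Total Degenerations and Chern Numbers]
{Total Degenerations and the Bogomolov--Miyaoka--Yau Inequality}
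\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the geometric genus that a complex surface of general type can lose in a
degeneration by a constant times $\sqrt{c_2(3c_2-c_1^2)}$. It follows that surfaces with
$p_g>0$ which degenerate semistably to a union of rational or ruled surfaces satisfy
$K^2\le(9-\varepsilon)\chi$ for an explicit $\varepsilon>0$. We also show that such
surfaces can have positive signature, so that Zappa's inequality for degenerations to planes
does not extend to them.
\end{abstract}

\maketitle

\section*{Introduction}
Curves of every genus degenerate to nodal unions of rational curves. For surfaces, Zappa
discovered that the existence of a similar degeneration restricts the Chern numbers.
In the form proved by Calabri, Ciliberto, Flamini and Miranda \cite{CCFM07}, his inequality
reads $K^2\le 8\chi+1-g$. It holds for a surface of sectional genus $g$ that degenerates to a
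union of planes whose multiple points are of the four types $R_3,E_3,E_4,E_5$.
Understanding which surfaces degenerate to unions of planes, and what this implies for their
invariants, is posed as an open problem in \cite[\S1]{CCFM03}.

This article concerns the numerical side of the problem in its intrinsic form, where no
embedding is given and the components need not be planes. We work over $\CC$.
A \emph{degeneration} is a flat projective morphism $f:\shX\to S$ to a smooth pointed curve
$(S,0)$ whose fibres over $S\setminus\{0\}$ are smooth minimal surfaces of general type.
We write $X$ for one of these fibres and $K^2,c_2,\chi,p_g$ for its invariants.
The degeneration is \emph{semistable} if $\shX$ is smooth and the central fibre $X_0$ is a
reduced simple normal crossing divisor. After shrinking $S$ and a finite base change, every
degeneration has a semistable model \cite{KKMS73}.

\begin{definition}
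Let $V_1,\dots,V_v$ be the components of the central fibre of a semistable model of $f$.
The \emph{loss} of $f$ is
$$\ell=p_g(X)-\sum_{i=1}^v p_g(V_i).$$
We call $f$ \emph{total} if $\ell=p_g(X)$, i.e.\ if $p_g(V_i)=0$ for all $i$.
\end{definition}

The logarithm of the unipotent part of the monodromy on $H^2(X)$ has rank $2\ell$, so $\ell$
does not depend on the model. A degeneration is total if its limit mixed Hodge structure is of
Hodge--Tate type. It is also total if $X_0$ is a union of rational or ruled surfaces with
Du Bois singularities. These facts are recalled in \S\ref{S-monodromy}.

Zappa's question now becomes whether a total degeneration forces an inequality of smaller
slope than the Bogomolov--Miyaoka--Yau inequality $K^2\le9\chi$. We are not aware of any
earlier such bound in this generality, and over a $p$-adic base there is none, see
Examples~\ref{examples}\,(2). We show that over a complex base the answer is yes, and
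that the slope is not $8$. Recall that $3c_2-K^2=4(9\chi-K^2)$.

\begin{theorem}\label{maintheorem}
\ 
\begin{enumerate}
\item Every degeneration satisfies
$$\ell^2\le 8112\,c_2\,(3c_2-K^2).$$
\item Every total degeneration with $p_g>0$ satisfies $K^2\le(9-10^{-5})\chi$.
\item Every total semistable degeneration for which $X_0$ is reducible and $K_\shX$ is nef and
big on each component of $X_0$ satisfies $K^2\le(9-\frac18)\chi$.
\item For every $n\ge1$ there is a semistable degeneration with $K^2=368n$ and $\chi=44n$
all of whose components and double curves are rational. The signature $K^2-8\chi$ of its
general fibre is $16n$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Theorems~\ref{mainthm-1} and~\ref{mainthm-3} in \S\ref{S-proof} for (1)--(3), and
Theorem~\ref{mainthm-4} in \S\ref{S-model} for (4).
\end{proof}

The supremum of $K^2/\chi$ over total degenerations with $p_g>0$ therefore lies between
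$92/11$ and $9-10^{-5}$. We do not determine it, and we do not expect our constants to be
optimal.

The number $3c_2-K^2$ is known to control other features of a surface. Miyaoka \cite{Mi84}
used it to bound quotient singularities, and Y.~Lee \cite{Le99} applied the orbifold
inequality to the components of a degeneration to obtain numerical bounds for the central
fibre. Reider \cite{Re05} proved $h^1(T_X)\le9(3c_2-K^2)$ when $K_X$ is ample and
$8c_2\le3K^2$.

Two difficulties arise in bounding the loss. First, the loss is mostly carried by the double
curves of $X_0$. The Milnor fibres along these have Euler number zero, so they contribute
nothing when one adds up the logarithmic inequalities of the components. We therefore give
the double curves a coefficient $1-a$ and optimize over $a$. This device is taken from
Miyaoka's work on curves in surfaces of general type \cite{Mi08}, cf.\ also \cite{La03}.
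Second, the resulting estimate involves the self-intersection of the double curves, which can
be very negative on a stable surface of large index. We deal with this by a minimal model
program, along which all relevant invariants turn out to be monotone.

\begin{examples}\label{examples}
\ 
\begin{enumerate}
\item Surfaces of degree $d\ge5$ in $\PP^3$ degenerate totally, to $d$ planes in general
position. Here $K^2/\chi$ tends to $6$. Products of two maximally degenerating families of
curves give total degenerations with $K^2=8\chi$.
\item Quotients of Drinfeld's two-dimensional $p$-adic symmetric space by small enough
cocompact lattices are surfaces of general type with $K^2=9\chi$ and arbitrarily large $p_g$.
They have semistable reduction to a union of rational surfaces \cite{Mu79}. Thus
Theorem~\ref{maintheorem}\,(1) and (2) fail in mixed characteristic.
\item Roulleau and Urz\'ua \cite{RU15} constructed simply connected surfaces of general type
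with $K^2/\chi$ tending to $9$. All but finitely many members of such a sequence have no total
degeneration in their deformation class. Moreover, the fraction of $p_g$ that can be lost in
any degeneration tends to zero, see \S\ref{appendix}.
\end{enumerate}
\end{examples}

\section{An inequality for log canonical surfaces}
By a \emph{pair} $(Y,D)$ we mean an irreducible normal projective surface $Y$ with a reduced,
possibly zero, Weil divisor $D$ such that $(Y,D)$ is log canonical. We put $H=K_Y+D$.
We refer to \cite{KM98} for singularities of pairs and to \cite[\S\S16--17]{Ko92} for
adjunction. The topological Euler number is denoted by $e$.

\subsection{Orbifold Euler numbers}
For $p\in Y$ we set $w(p)=1/|G|$ if the germ $(Y,p)$ is the quotient of $\CC^2$ by a finite
group $G$ acting freely outside the origin, and $w(p)=0$ if it is not a quotient singularity.
For a constructible subset $Z\subset Y$ let
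$$\eorb(Z)=e(Z)-\sum_{p\in Z}(1-w(p)).$$
Along $D$ the surface $Y$ has quotient singularities. The preimage of $D$ in the local cover
$\CC^2$ is smooth or has a node. In the latter case we call $p$ a \emph{corner}.
We attach to the pair the numbers
$$c=\eorb(Y\setminus D),\qquad \delta=3c-H^2,\qquad s=H\cdot D,\qquad
\nu=\sum_{p\text{ corner}}w(p).$$
Let $C$ be a component of $D$. Denote by $g_C$ the genus of its normalization and by $t_C$
the number of points of the normalization that lie over corners. Adjunction gives
\begin{equation}\label{adjunction}
H\cdot C=2g_C-2+t_C+\sum_{p\in C\text{ not a corner}}(1-w(p)).
\end{equation}

Langer's theorem \cite[Thm.~0.1]{La03} states that $(K_Y+B)^2\le3\eorb(Y,B)$ for a projective
log canonical surface $(Y,B)$ with rational boundary $B$, provided a multiple of $K_Y+B$ is
effective. We only need it for $B=(1-a)D$. In this case $\eorb(Y,B)$ is the Euler number of
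$Y$ in which a point $p$ is counted with weight $w(p)$ if $p\notin D$, with weight $a^2w(p)$
if $p$ is a corner, and with weight $aw(p)$ otherwise.

\begin{lemma}\label{lem-langer}
Let $a\in[0,1]$ be rational and assume that a multiple of $H-aD$ is effective. Then
$$\delta\ge as+a^2(D^2-3\nu).$$
\end{lemma}
\begin{proof}
By \eqref{adjunction}, the complement of the corners in $D$ has $\eorb=-s$.
Hence Langer's inequality reads $H^2-2as+a^2D^2\le3(c-as+a^2\nu)$.
\end{proof}

\begin{lemma}\label{lem-curves}
If $H$ is ample then $\nu\le6s$ and $h^1(\shO_D)\le2s$.
\end{lemma}
\begin{proof}
Since $\nu\le\sum_C t_C$, the first claim follows from $t_C\le6H\cdot C$. By
\eqref{adjunction} this is clear if $g_C\ge1$, if $t_C\ge3$ or if $t_C=0$. If $g_C=0$ and
$t_C=2$, positivity of $H\cdot C$ forces $H\cdot C\ge\frac12$. If $g_C=0$ and $t_C=1$, it
forces $H\cdot C\ge-1+\frac12+\frac23=\frac16$.

The curve $D$ is nodal. Let $D'$ be a connected component, of arithmetic genus $p_a$. By
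\eqref{adjunction}, $H\cdot D'$ is $2p_a-2$ plus a possibly empty sum of terms which are at
least $\frac12$. So $H\cdot D'\ge\frac12$ if $p_a=1$, and $H\cdot D'\ge p_a$ if $p_a\ge2$.
In all cases $p_a\le2H\cdot D'$.
\end{proof}

\subsection{Lowering the boundary}
To use Lemma~\ref{lem-langer} we need a uniform range of admissible $a$ and a lower bound for
$D^2$. Both are available once $H-\frac1{13}D$ is nef. The number $13$ comes from the
following theorem of Liu and Shokurov \cite[Thm.~3.1\,(1)]{LS23}: if $(Y,bD)$ is a projective
log canonical surface with $D$ a non-zero effective Weil divisor, $0<b<1$ and
$K_Y+bD\equiv0$, then $b\le\frac{12}{13}$.

\begin{proposition}\label{prop-mmp}
Let $(Y,D)$ be a pair with $H$ ample. There is a pair $(Y',D')$ such that $H'$ is ample,
$H'-\frac1{13}D'$ is nef, and
$$H'^2\ge H^2,\qquad s'\ge s,\qquad c'\le c.$$
\end{proposition}
\begin{proof}
We use induction on the Picard number. Suppose that
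$P=H-\frac1{13}D=K_Y+\frac{12}{13}D$ is not nef. By the cone and contraction theorems for log
canonical surfaces \cite[\S3]{Fu12}, there is a contraction $g:Y\to Y_1$ of a $P$-negative
extremal ray.

If $Y_1$ is a point then $Y$ has Picard number one. As $-P$ and $H$ are ample, we get
$D\ne0$ and $K_Y+bD\equiv0$ for some $\frac{12}{13}<b<1$, contradicting the theorem just
quoted. If $Y_1$ is a curve, a general fibre $F$ has $K_Y\cdot F=-2$. Then $H\cdot F>0$ gives
$D\cdot F\ge3$, so $P\cdot F>0$, which is again a contradiction.

Thus $g$ is birational. Put $D_1=g_*D$. Then $(Y_1,\frac{12}{13}D_1)$ is log canonical.
Discrepancies over the image of the exceptional locus strictly increase
\cite[Lem.~3.38]{KM98}, so $Y_1$ has quotient singularities there. These are rational. Hence
the exceptional curves are smooth and rational, and $Y$ has rational singularities along
them. In particular each of them is $\mathbb{Q}$-Cartier. Since they have negative
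self-intersection and lie in one ray, there is only one. We call it $E$.

We claim that $(Y_1,D_1)$ is log canonical. This only needs to be checked at $g(E)$.
The preimage of $D_1$ in the local cover $\CC^2$ is a reduced curve with log canonical
threshold at least $\frac{12}{13}$. A reduced plane curve singularity other than a node has
threshold at most $\frac56$, which proves the claim.

Write $H_1=K_{Y_1}+D_1$ and
$$g^*H_1=K_Y+D+\varphi E.$$
From $H\cdot E>0$ we get $\varphi>0$. Since $(Y_1,D_1)$ is log canonical, the coefficient of
$E$ in $D+\varphi E$ is at most one. Therefore $E\not\subset D$ and $\varphi\le1$. Now
$$H_1^2=(H+\varphi E)\cdot H\ge H^2,\qquad s_1=(H+\varphi E)\cdot D\ge s,$$
and $(H+\varphi E)\cdot C>0$ for every irreducible curve $C\ne E$. So $H_1$ is ample.

It remains to show $c_1\le c$. From $P\cdot E<0<H\cdot E$ we see that $E$ meets $D$. Thus
$g(E)\in D_1$ and $c_1=c-\eorb(E\setminus D)$. Adjunction on $E$ gives
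$$-2+\deg\Diff_E(D)=(K_Y+D+E)\cdot E=(1-\varphi)E^2\le0.$$
By inversion of adjunction, the coefficient of $\Diff_E(D)$ at $p\in E$ is at least one
unless $(Y,D+E)$ is purely log terminal at $p$. In the latter case $p\notin D$ and the
coefficient is $1-w(p)$. We conclude
$$\eorb(E\setminus D)=2-\#(E\cap D)-\sum_{p\in E\setminus D}(1-w(p))
\ge2-\deg\Diff_E(D)\ge0.$$
The induction hypothesis applied to $(Y_1,D_1)$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm-log}
Let $(Y,D)$ be a pair with $H$ ample. Then $c>0$, $\delta\ge0$ and
$$s^2\le2028\,c\,\delta.$$
\end{theorem}
\begin{proof}
Lemma~\ref{lem-langer} with $a=0$ gives $\delta\ge0$, that is $0<H^2\le3c$. Passing to the
pair of Proposition~\ref{prop-mmp} does not decrease $s$ and does not increase $c$ or
$\delta$. So we may assume that $P=H-\frac1{13}D$ is nef. The inequalities $P\cdot H\ge0$ and
$P^2\ge0$ say that
$$s\le13H^2,\qquad D^2\ge26s-169H^2.$$
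As $3\nu\le18s$ by Lemma~\ref{lem-curves}, we obtain $D^2-3\nu\ge-169H^2$.
Put $a=s/(338H^2)$. Then $a\le\frac1{26}$, so $H-aD=(1-13a)H+13aP$ is ample.
Lemma~\ref{lem-langer} yields
$$\delta\ge as-169a^2H^2=\frac{s^2}{676H^2}\ge\frac{s^2}{2028\,c}.\eqno\qedhere$$
\end{proof}

\section{From degenerations to log canonical surfaces}

\subsection{The loss and the monodromy}\label{S-monodromy}
The following two standard facts justify the statements made after the definition of the
loss. They are not used in the proof of the inequalities.

\begin{lemma}
Let $f$ be semistable and let $N$ be the logarithm of the monodromy on $H^2(X)$.
Then $\rank N=2\ell$. If the limit mixed Hodge structure on $H^2(X)$ is of Hodge--Tate type
then $f$ is total.
\end{lemma}
\begin{proof}
Let $h^{p,q}$ be the Hodge numbers of the limit, see \cite[Ch.~11]{PS08}. We have
$p_g=h^{2,0}+h^{2,1}+h^{2,2}$, and the weight spectral sequence gives
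$h^{2,0}=\sum_ip_g(V_i)$. The operator $N$ has $2h^{2,1}$ Jordan blocks of size two and
$h^{2,2}$ of size three.
\end{proof}

\begin{lemma}
Let $f$ be a degeneration such that $X_0$ has Du Bois singularities and the resolutions of
its components have geometric genus zero. Then $f$ is total.
\end{lemma}
\begin{proof}
After a base change, which does not affect $X_0$, there is a semistable model $\shX'$ with a
birational morphism to $\shX$. A variety that is smooth outside a Du Bois Cartier divisor has
rational singularities \cite[Thm.~5.1]{Sc07}. So $\shO_\shX$ and $\shO_{\shX'}$ have the same
second direct image on $S$. Top direct images commute with base change, hence
$H^2(\shO_{X_0})\cong H^2(\shO_{X_0'})$. Consequently $H^2(\shO_{X_0})\to H^2(\shO_V)$ is
onto for each component $V$ of $X_0'$. If the image of $V$ in $X_0$ has dimension at most
one, this map is zero. Otherwise $V$ is birational to a component of $X_0$. In both cases
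$p_g(V)=0$.
\end{proof}

\subsection{The stable limit}
Let $f$ be semistable. By \cite[Ch.~7]{KM98} it has a relative minimal model $\shX^m$ and a
relative canonical model $\shX^c$, with a crepant morphism $\pi:\shX^m\to\shX^c$. The
threefold $\shX^m$ is $\mathbb{Q}$-factorial and terminal, it agrees with $\shX$ over
$S\setminus\{0\}$, and $(\shX^m,X^m_0)$ is divisorially log terminal. The general fibre of
$\shX^c$ is the canonical model of $X$. The central fibre $W$ of $\shX^c$ is semi log
canonical, $K_W$ is ample and $K_W^2=K^2$.

The normalization of $W$ together with the conductor is a disjoint union of pairs
$(Y_i,D_i)$. We denote their invariants by $H_i,c^{(i)},\delta_i,s_i$. Each $H_i$ is ample and
\begin{equation}\label{Ksquare}
K^2=\sum_iH_i^2.
\end{equation}
The normal locus of $W$ is $U=\coprod_i(Y_i\setminus D_i)$. Let $k$ be the total number of
non-rational singular points of the $Y_i$. These lie in $U$ and are simple elliptic
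singularities or cusps, so each has geometric genus one.

\begin{lemma}\label{lem-loss}
We have $\ell\le k+2\sum_is_i$.
\end{lemma}
\begin{proof}
By semicontinuity and duality, $p_g\le h^2(\shO_W)=h^0(\omega_W)$. Pulling back to the
normalization gives $h^0(\omega_W)\le\sum_ih^0(K_{Y_i}+D_i)$. The sequence
$$0\to\omega_{Y_i}\to\shO_{Y_i}(K_{Y_i}+D_i)\to\omega_{D_i}\to0$$
and Lemma~\ref{lem-curves} show $h^0(K_{Y_i}+D_i)\le h^2(\shO_{Y_i})+2s_i$. The Leray
spectral sequences of resolutions $\tilde Y_i\to Y_i$ give
$\sum_ih^2(\shO_{Y_i})\le k+\sum_ip_g(\tilde Y_i)$. Finally, the $Y_i$ are birational to
distinct components of $X_0$, so $\sum_ip_g(\tilde Y_i)\le\sum_jp_g(V_j)$.
\end{proof}

\begin{lemma}\label{lem-euler}
We have $c_2\ge k+\sum_ic^{(i)}$.
\end{lemma}
\begin{proof}
Since $w$ vanishes at the non-rational points, the right hand side is at most $e(U)$.
For $x\in X_0^m$ let $m(x)$ be the Euler number of the Milnor fibre of $\shX^m\to S$ at $x$.
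The integral of the constructible function $m$ with respect to $e$ is $c_2$. Put
$Z=W\setminus U$. It suffices to prove
\begin{equation}\label{two-integrals}
\int_{\pi^{-1}(U)}m\,de\ge e(U),\qquad\int_{\pi^{-1}(Z)}m\,de\ge0.
\end{equation}
We use the theorem of Greuel and Steenbrink \cite{GS83} that the Milnor fibre of a smoothing
of a normal surface singularity has $b_1=0$. Being a connected Stein surface, it then has
Euler number at least one.

Let $u\in U$ and let $M$ be the Milnor fibre of $\shX^c\to S$ at $u$. It has at most Du Val
singularities and $\pi^{-1}(M)$ is its minimal resolution. As $\pi$ is proper, the integral of
$m$ over $\pi^{-1}(u)$ is $e(\pi^{-1}(M))$. This equals one if $W$ is smooth at $u$.
Suppose $u$ is one of the finitely many singular points of $U$. By openness of versality, the
singularities of $M$ can be smoothed within the versal deformation of $(W,u)$. The result is
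the Milnor fibre of a smoothing of $(W,u)$. Smoothing and resolving a Du Val singularity have
the same effect on the Euler number, so $e(\pi^{-1}(M))\ge1$. This proves the first
inequality in \eqref{two-integrals}.

Let $V$ be a component of $X_0^m$, let $\Gamma$ be its intersection with the other
components, and put $V^\circ=V\setminus\Gamma$. Then $(V,\Gamma)$ is a divisorially log
terminal pair, and $K_V+\Gamma$ is the pullback of $K_W$. At a point on three components,
$X_0^m$ is a normal crossing divisor in a smooth threefold. At a point on two components,
$(\shX^m,X_0^m)$ is a cyclic quotient of $(\CC^3,\{xy=0\})$, \'etale in codimension one
\cite[16.15]{Ko92}. The quotient map is \'etale over the nearby fibres because $\shX^m$ is
smooth there. So $m=0$ on $\Gamma$. On $V^\circ$ we have $m\ge1$, with equality outside a
finite set. The second inequality in \eqref{two-integrals} therefore follows once we show,
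for every $V$, that
\begin{equation}\label{eV}
e(V^\circ\cap\pi^{-1}(Z))\ge0.
\end{equation}

If $\pi(V)\subset Z$, then Lemma~\ref{lem-langer} with $a=0$ gives
$e(V^\circ)\ge\eorb(V^\circ)\ge\frac13(K_V+\Gamma)^2\ge0$. If $V$ is contracted and
$\pi(V)\not\subset Z$, then $\pi(V)$ is a singular point of $U$, because $\pi$ is crepant and
$\shX^c$ is smooth at the smooth points of $W$. The set in \eqref{eV} is then empty.

In the remaining case, $\pi$ induces a crepant birational morphism
$(V,\Gamma)\to(Y_i,D_i)$ for some $i$. The strict transform of $D_i$ lies in $\Gamma$. So the
set in \eqref{eV} is the disjoint union of the sets $F\setminus\Gamma$, where $F$ runs
through the one-dimensional fibres over points of $D_i$. Since $Y_i$ has rational
singularities along $D_i$, the fibre $F$ is a simply connected union of smooth rational
curves. Every connected closed subvariety of $F$ thus has Euler number one more than the
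number of curves it contains. By the connectedness theorem \cite[Thm.~5.48]{KM98}, the
non-empty set $F\cap\Gamma$ is connected. Hence
$e(F\setminus\Gamma)=e(F)-e(F\cap\Gamma)\ge0$.
\end{proof}

\subsection{Proof of the inequalities}\label{S-proof}

\begin{theorem}\label{mainthm-1}
Every degeneration satisfies $\ell^2\le8112\,c_2(3c_2-K^2)$. If it is total and $p_g>0$ then
$K^2\le(9-10^{-5})\chi$.
\end{theorem}
\begin{proof}
We may assume that $f$ is semistable. Lemma~\ref{lem-euler} and \eqref{Ksquare} give
$3k+\sum_i\delta_i\le3c_2-K^2$. By Lemma~\ref{lem-loss} and Theorem~\ref{thm-log},
$$\ell\le\sqrt{8112}\,\Big(\sqrt{k\cdot3k}+\sum_i\sqrt{c^{(i)}\delta_i}\Big).$$
The Cauchy--Schwarz inequality and Lemma~\ref{lem-euler} yield
$$\ell^2\le8112\,\Big(k+\sum_ic^{(i)}\Big)\Big(3k+\sum_i\delta_i\Big)
\le8112\,c_2\,(3c_2-K^2).$$
Put $d=9\chi-K^2$. By Noether's formula the inequality can be written as
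\begin{equation}\label{d-form}
\ell^2\le32448\,(3\chi+d)\,d.
\end{equation}
Assume $\ell=p_g>0$. Then $d\ge1$. If $d<10^{-5}\chi$, then $\chi>10^5$ and so
$\ell\ge\chi-1>(1-10^{-5})\chi$. But the right hand side of \eqref{d-form} is then less than
$0.98\chi^2$, a contradiction.
\end{proof}

\begin{remark}
The theorem of \cite{LS23} is proved with computer assistance. One can use Koll\'ar's earlier
bound $b\le\frac{41}{42}$ from \cite{Ko94} in its place. The same proofs, with $42$ instead of
$13$, then give Theorem~\ref{mainthm-1} with the constants $84672$ and $10^{-7}$.
\end{remark}

For a semistable model on whose components the canonical class is nef and big, the triple
point formula can replace Proposition~\ref{prop-mmp}, and the estimate becomes linear.

\begin{theorem}\label{mainthm-3}
Let $f$ be semistable with $v\ge2$ components $V_i$ and $\tau$ triple points. Assume that
$K_\shX|_{V_i}$ is nef and big for all $i$. Then
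$$\chi-\sum_i\chi(\shO_{V_i})+\frac\tau8\le3c_2-K^2\qquad\text{and}\qquad v\le3c_2-K^2.$$
If moreover $f$ is total then $K^2\le(9-\frac18)\chi$.
\end{theorem}
\begin{proof}
Let $\Gamma_i\subset V_i$ be the union of the double curves. In this proof
$H_i,\delta_i,s_i,\nu_i$ refer to the pair $(V_i,\Gamma_i)$, so $H_i=K_\shX|_{V_i}$. We have
$c_2=\sum_ie(V_i\setminus\Gamma_i)$ and $K^2=\sum_iH_i^2$. Hence $3c_2-K^2=\sum_i\delta_i$.

By Kawamata--Viehweg vanishing, $h^0(K_{V_i}+nH_i)$ is a polynomial of degree two in
$n\ge1$. It is thus non-zero for some $n\le3$. As $H_i$ is big, a multiple of
$K_{V_i}+3H_i=4H_i-\Gamma_i$ is effective, and Lemma~\ref{lem-langer} applies with
$a=\frac14$.

Let $C$ run through the irreducible double curves, so that $\sum_Ct_C=3\tau$, and put
$\gamma=\sum_C(g_C-1)$. By the triple point formula \cite{Pe77}, the self-intersections of $C$
in its two components add up to $-t_C$. Together with \eqref{adjunction} this gives
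$$\sum_is_i=4\gamma+6\tau,\qquad\sum_i\Gamma_i^2=-3\tau+6\tau=3\tau,\qquad\sum_i\nu_i=3\tau.$$
Therefore $\sum_i\delta_i\ge\gamma+\frac32\tau-\frac38\tau=\gamma+\frac98\tau$. Since
$\chi=\chi(\shO_{X_0})=\sum_i\chi(\shO_{V_i})+\gamma+\tau$, this is the first inequality.

For the second one we show $s_i>0$. Otherwise every double curve $C\subset V_i$ has
$K_\shX\cdot C=2g_C-2+t_C=0$. By the Hodge index theorem, $C$ is negative in both of its
components. The triple point formula then forces $t_C=2$ and $C^2=-1$ on $V_i$. Thus $C$
meets another such curve $C'$ in $V_i$, and $(C+C')^2\ge0$ contradicts
$H_i\cdot(C+C')=0$. Now Lemma~\ref{lem-langer} with small $a>0$ shows that the integer
$\delta_i$ is positive.

If $f$ is total then $\chi(\shO_{V_i})\le1$ for all $i$. Adding the two inequalities gives
$\chi\le2(3c_2-K^2)=8(9\chi-K^2)$.
\end{proof}

\section{Total degenerations of positive signature}
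The examples are double covers of a product of curves branched along disjoint graphs, as in
Kodaira's construction \cite{Kod67}. Surfaces with the invariants obtained below appear in
the work of Polizzi and Sabatino \cite{PoS21}. What we need to arrange is that only rational
components occur in the limit. This depends on the choice of the double cover.

\subsection{The double cover}
Let $\bar\shC\to S$ be a family of stable curves of genus two with smooth total space and
smooth general fibre $\bar C$, whose central fibre consists of two one-nodal rational curves
meeting in a point. The fundamental group of the dual graph is free on the two loops. Its
quotient $G=(\ZZ/2)^2$ defines, after an \'etale base change, an \'etale $G$-cover
$\shC\to\bar\shC$. The general fibre $C$ has genus five. The central fibre consists of eight
smooth rational curves, each containing three nodes.

The vanishing cycle of the separating node cuts $\bar C$ into two open halves. Their
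fundamental groups map onto the two factors of $G$. Denote the preimages of the halves by
$C^+,C^-\subset C$. The preimage of the vanishing cycle consists of four circles
$\gamma_1,\dots,\gamma_4$, which $G$ permutes simply transitively. They cut $C$ into four
two-holed tori. These are arranged in a cycle and belong alternately to $C^+$ and $C^-$. In
particular, the $\gamma_j$ all represent the same non-zero class in $H_1(C,\FF_2)$.

Let $R\subset C\times C$ be the preimage of the diagonal of $\bar C\times\bar C$. It is the
disjoint union of the graphs of the four elements of $G$.

\begin{lemma}\label{lem-phi}
There is a class $\phi\in H^1(C\times C\setminus R,\FF_2)$ which is non-zero on the meridian of
each component of $R$ and satisfies, for all $j$,
$$\phi(\{x\}\times\gamma_j)=0\ \text{ for }x\in C^+,\qquad
\phi(\gamma_j\times\{y\})=0\ \text{ for }y\in C^-.$$
\end{lemma}
\begin{proof}
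The two classes in $H^1(\bar C,\FF_2)$ that define the cover are supported in different
halves, so they span a Lagrangian subspace. In a symplectic basis containing them, each term
of the K\"unneth decomposition of the diagonal has one of these classes or the class of a
point as a factor. All three pull back to zero on $C$. Hence $[R]=0$ modulo two, and the Gysin
sequence provides a class $\phi$ which is non-zero on all meridians.

For $x\in C^+\cup C^-$ put $\epsilon(x)=\phi(\{x\}\times\gamma_j)$. Each of the four two-holed
tori contains either no point or two points of the orbit $Gx$. Thus $\epsilon(x)$ does not
depend on $j$. It is locally constant in $x$. If $x$ crosses a circle $\gamma_i$, exactly one
point of $Gx$ crosses $\gamma_j$, so $\epsilon$ changes its value. Therefore $\epsilon$ is
constant on $C^+$ and constant on $C^-$. Since $[\gamma_j]\ne0$, we can achieve
$\epsilon|_{C^+}=0$ by adding to $\phi$ a class pulled back from the second factor. In the same
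way, adding a class pulled back from the first factor achieves the second condition. This
does not affect the first.
\end{proof}

Let $X\to C\times C$ be the double cover branched along $R$ that is defined by $\phi$. It is a
smooth surface of general type without rational curves. Its invariants are $K^2=368$ and
$\chi=44$, see \S\ref{appendix}.

\subsection{The central fibre}\label{S-model}
We use toroidal embeddings without self-intersection and their strata as in \cite{KKMS73}.
Write $P=\PP^1\setminus\{0,1,\infty\}$ and let $t$ be a local coordinate of $S$ at $0$.

Let $\shR\subset\shC\times_S\shC$ be the union of the four graphs. The threefold
$\shC\times_S\shC$ is singular only at pairs of nodes, where it is given by
$x_1x_2=y_1y_2=t$. If such a point lies on $\shR$, we may assume
$\shR=\{x_1=y_1,\,x_2=y_2\}$ near it. Put $\shY=\Proj\bigoplus_{n\ge0}\shO(n\shR)$. This is a
small resolution of the singular points on $\shR$ and an isomorphism elsewhere. One of its two
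charts over such a point has coordinates $x_1,y_2,\lambda$ with
$$y_1=\lambda x_1,\qquad x_2=\lambda y_2,\qquad t=\lambda x_1y_2,$$
and the strict transform of $\shR$ is $\{\lambda=1\}$. The other chart is symmetric to it.
So $\shY$ is toroidal with respect to the union of this strict transform and the central
fibre $Y_0$. Moreover $Y_0$ is reduced. The strata in $Y_0$ are points, copies of $P$, copies of
$P\times P$, and copies of the complement of the diagonal in $P\times P$.

Since $Y_0$ is reduced, a base change of $\shY$ is again toroidal, with the same strata in the
central fibre. After a finite base change, the cover defined by $\phi$ extends to an \'etale
double cover of the open stratum of $\shY$. Let $\shX_1$ be the normalization of $\shY$ in this
cover. By Abhyankar's lemma, $\shX_1$ is toroidal, and its central fibre is reduced after a
further base change of degree two. Each stratum of $\shX_1$ is a connected \'etale cover of
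degree at most two of a stratum of $\shY$.

\begin{lemma}\label{lem-rational}
All strata in the central fibre of $\shX_1$ are rational.
\end{lemma}
\begin{proof}
A connected \'etale double cover of $P$ is branched at exactly two punctures, so it is
rational. Now consider the cover of a two-dimensional stratum, viewed as a branched cover of
$\PP^1\times\PP^1$. We claim that, possibly after exchanging the factors, its restriction to
a general line $\{x\}\times\PP^1$ has at most two branch points. As their number is even, this
is clear for $P\times P$.

If the stratum is the complement of a diagonal, its two factors lie in one $G$-orbit. So the
corresponding pairs of pants in $C$ both lie in $C^+$ or both in $C^-$. Each of them has one
of the $\gamma_j$ as a boundary circle. The monodromy of the cover around the corresponding
puncture can be read off in the nearby fibre. By Lemma~\ref{lem-phi} it is trivial in the
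second factor in the case of $C^+$, and in the first factor in the case of $C^-$. This leaves
at most three possible branch points, which proves the claim.

If there are two branch points, the cover is birational to a conic bundle over $\PP^1$, hence
rational. If there are none, the cover is pulled back from a factor $P$, and it is rational as
well.
\end{proof}

\begin{theorem}\label{mainthm-4}
For every $n\ge1$ there is a semistable degeneration with $K^2=368n$ and $\chi=44n$ all of
whose components and double curves are rational.
\end{theorem}
\begin{proof}
Choose a projective toroidal resolution $\shX_2\to\shX_1$. It does not change the general
fibre $X$, and its boundary is a simple normal crossing divisor. The semistable reduction of
\cite[Ch.~II]{KKMS73} turns $\shX_2$ into a semistable degeneration $\shX$ by a base change, a
normalization and a projective modification that is toroidal with respect to the central
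fibre. Locally, these operations only involve the coordinates that define the central fibre.
They are therefore also toroidal with respect to the whole boundary.

Since the central fibre of $\shX_1$ is reduced, its base change is normal and has the same
strata in the central fibre. The morphism from $\shX$ to this base change is toroidal and
birational. So each stratum in $X_0$ is birational to the product of a torus with a stratum in
the central fibre of $\shX_1$. By Lemma~\ref{lem-rational}, all components and double curves
of $X_0$ are rational. This settles $n=1$.

A cyclic cover of degree $n$ of the dual graph of the central fibre of $\shC$ induces, after
an \'etale base change, an \'etale cover of $\shC$ with connected fibres. We pull it back along
the first projection $\shX\to\shC$. The result has connected fibres because $X\to C$ does. It
is semistable, its components and double curves are isomorphic to those of $X_0$, and $K^2$
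and $\chi$ are multiplied by $n$.
\end{proof}

\section{Appendix}\label{appendix}
We first compute the invariants of the double cover $X\to C\times C$. Since $C$ has genus
five, $K_{C\times C}^2=128$ and $e(C\times C)=64$. Each of the four components of $R$ has
canonical degree $16$, self-intersection $-8$ and Euler number $-8$. Hence
$$
\begin{array}{rcccccl}
K_X^2&=&2\,(K_{C\times C}+\frac12R)^2&=&2\,(128+64-8)&=&368,\\[1mm]
c_2(X)&=&2\,e(C\times C)-e(R)&=&128+32&=&160,
\end{array}
$$
and $\chi=(368+160)/12=44$.

For Examples~\ref{examples}\,(3), note that $p_g>0$ implies $\chi\le p_g+1\le2p_g$, and that
$3\chi+d=c_2\le12\chi$. So \eqref{d-form} gives
$$\Big(\frac\ell{p_g}\Big)^2\le48\cdot32448\cdot\Big(9-\frac{K^2}\chi\Big)$$
for every degeneration with $p_g>0$. The right hand side tends to zero as $K^2/\chi$ tends
to~$9$.

\end{document}
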